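\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{bm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{Lemma}{Lemma}

\title{A short proof of the theorem on regular packing\\ of rooted hyperforests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The tree packing theorem of Nash-Williams \cite{NW} and Tutte \cite{Tu} was extended by Hoppenot, Martin and Szigeti \cite{HMS} to packings of $k$ rooted hyperforests that cover every vertex exactly $h$ times, with lower and upper bounds on the individual and total numbers of roots. We give a short, self-contained proof of their theorem in its full generality. We choose the numbers of roots as evenly as possible, obtain $h$ spanning forests directly from the hypergraph by Rado's theorem, and turn them into the $k$ required forests by an elementary induction.
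\end{abstract}

\section{Introduction}

In 1961, Nash-Williams \cite{NW} and Tutte \cite{Tu} showed that the existence of $k$ edge-disjoint spanning trees is governed by the numbers of edges crossing the partitions of the vertex set. Their result was carried over to spanning forests with a common number of connected components by Peng, Chen and Koh \cite{PCK}, and to hypergraphs by Frank, Kir\'aly and Kriesell \cite{fkk}. Hoppenot, Martin and Szigeti \cite{HMS} found a common generalization in which the hyperforests need not be spanning: each vertex lies in exactly $h$ of them, and their numbers of roots are bounded individually and in total. Hoppenot and Szigeti later applied this theorem to an augmentation problem \cite{HS1} and generalized one of the tools of its proof \cite{HS2}. Our purpose is to give a simpler proof of it.

The proof in \cite{HMS}, the only one we know of, has four stages. Spanning forests in graphs are treated by matroid union. Regular packings are obtained next, by averaging the prescribed numbers of components beyond a threshold index, making a two-level extremal choice of spanning forests, and ordering all of their trees suitably. The bounds are then handled by raising the numbers of roots while maintaining a partition condition. Finally, hypergraphs are reduced to graphs by uncrossing partitions.

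The main observation of this paper is that very little has to be known about the spanning forests. Suppose that we want $k$ forests with $m(1)\ge\dots\ge m(k)$ components. Then we may start from \emph{any} $h$ edge-disjoint spanning forests with the correct total number of components, provided that the $j$-th has at least $m(j)$ of them. The required forests can be produced one at a time, the surplus being kept in a single auxiliary forest. This removes the threshold, the averaging, the extremal choice and the ordering of the trees. Moreover, one application of Rado's theorem finds such spanning forests directly in the hypergraph, so no partitions are uncrossed. The numbers $m(i)$ are fixed at the outset, without looking at the hyperedges.

Apart from the basic properties of matroid rank functions, Rado's theorem is the only earlier result that we use, and we include its brief proof. The directed theorem of \cite{HMS} is a separate result, which we neither use nor reprove.

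Section~\ref{def} fixes the terminology and Section~\ref{pre} recalls Rado's theorem. The theorem to be proved is stated in Section~\ref{prior}. Its three ingredients are stated in Section~\ref{new}, and Section~\ref{proofs} proves them and puts them together.

\section{Definitions}\label{def}

We mostly keep the notation of \cite{HMS}.

\subsection{General definitions}

We write $\pmb{\mathbb{Z}_k}=\{1,\dots,k\}$. For $m:\mathbb{Z}_k\to\mathbb{Z}$ and $p\in\mathbb{Z}$, we put $\bm{m(\mathbb{Z}_k)}=\sum_{i=1}^k m(i)$ and $\bm{m_p}(i)=\min\{m(i),p\}$. A set \textit{crosses} a partition if it meets at least two of its members.

\subsection{Graphs and hypergraphs}

Parallel edges and hyperedges are allowed, and hyperedges have at least two vertices. For a hypergraph $\mathcal{G}=(V,\mathcal{E})$ and a partition $\mathcal{P}$ of $V$, let $\bm{e_{\mathcal{E}}(\mathcal{P})}$ be the number of hyperedges that cross $\mathcal{P}$. To \textit{trim} a hyperedge is to replace it by an edge joining two of its vertices. A graph is \textit{trimmed from} $\mathcal{G}$ if it has vertex set $V$ and arises by trimming some hyperedges and deleting the others.

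The number of connected components of a forest $F$ is $\bm{c(F)}$. We allow the \textit{empty forest}, which has no vertex and no component. A forest in a graph $G=(V,E)$ is \textit{spanning} if its vertex set is $V$. In that case $c(F)=|V|-|E(F)|$.

\subsection{Packing}\label{defpack}

A \textit{packing} of forests is a family of edge-disjoint forests. It is \textit{$h$-regular} if every vertex of the graph lies in exactly $h$ of them. A \textit{rearrangement} of a packing is a packing of forests that uses the same edges and covers each vertex the same number of times.

A set of hyperedges is a \textit{rooted hyperforest} with \textit{root set} $S$ if it can be trimmed to the edge set of a forest $F$ such that $S$ consists of one vertex from each component of $F$. A family of hyperedge-disjoint rooted hyperforests is an \textit{$h$-regular packing} if these forests can be chosen so that every vertex lies in exactly $h$ of them. If the root sets are $S_1,\dots,S_k$, then the packing is \textit{$(\ell,\ell')$-bordered} when $\ell(i)\le|S_i|\le\ell'(i)$ for all $i$, and \textit{$(\alpha,\beta)$-limited} when $\alpha\le\sum_{i=1}^k|S_i|\le\beta$.

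In \cite{HMS} these notions are phrased with orientations. There each hyperedge receives a head and is trimmed to an arc with that head, the arcs must form a branching with root set $S$, and regularity refers to the \textit{core}, which consists of $S$ and the heads. The two versions are equivalent. Forgetting the directions in such a branching gives a forest $F$ as above on the core. Conversely, directing each tree of $F$ away from its root gives such a branching with core $V(F)$.

\subsection{Matroid theory}

The rank function $r$ of a matroid is non-decreasing and \textit{submodular}, that is, $r(Y)+r(Z)\ge r(Y\cup Z)+r(Y\cap Z)$. In the \textit{graphic matroid} of a graph on $V$, the independent sets are the acyclic edge sets, and an edge set that forms $p$ components on $V$ has rank $|V|-p$. \textit{Truncating} a matroid at $q\ge0$ replaces $r$ by $\min\{r,q\}$. In a \textit{direct sum} of matroids on disjoint ground sets, the rank of a set is the sum of the ranks of its parts.

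\section{Preliminary results}\label{pre}

We use Rado's theorem on independent transversals in its defect form, which is due to Perfect. The proof below is the classical deletion argument, see Welsh \cite{We}.

\begin{thm}[Rado \cite{Ra}, Perfect \cite{Pe}]\label{rado}
Let $(A_x)_{x\in I}$ be a finite family of subsets of a finite matroid with rank function $r$, let $t\in\mathbb{Z}_{\ge0}$, and write $\bm{A(J)}=\bigcup_{x\in J}A_x$. If
\begin{equation}\label{radocond}
r(A(J))+|I-J|\ge t\qquad\text{for every } J\subseteq I,
\end{equation}
then one can choose $t$ indices $x\in I$, and an element of $A_x$ for each of them, so that the chosen elements are distinct and form an independent set.
\end{thm}

\begin{proof}
Delete elements from the sets $A_x$ as long as \eqref{radocond} remains true. If every set is left with at most one element, then we take $t$ independent elements of $A(I)$, which exist by \eqref{radocond} for $J=I$.

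Suppose that some $A_x$ is left with two distinct elements $a_1,a_2$. For $i=1,2$, deleting $a_i$ from $A_x$ violates \eqref{radocond} for a set $J_i+x$ with $J_i\subseteq I-x$. Thus $Y_i=A(J_i)\cup(A_x-a_i)$ satisfies $r(Y_i)+|I-J_i|\le t$. We have $Y_1\cup Y_2=A((J_1\cup J_2)+x)$ and $Y_1\cap Y_2\supseteq A(J_1\cap J_2)$. Submodularity and \eqref{radocond} now give the contradiction
\[
2t\ge r(Y_1\cup Y_2)+|I-(J_1\cup J_2)|+r(Y_1\cap Y_2)+|I-(J_1\cap J_2)|\ge(t+1)+t.\qedhere
\]
\end{proof}

\section{Prior results}\label{prior}

The following is the main result of \cite{HMS} (Theorem 16 in the arXiv version).

\begin{thm}[Hoppenot, Martin, Szigeti \cite{HMS}]\label{main}
Consider a hypergraph $\mathcal{G}=(V,\mathcal{E})$, positive integers $h,k,\alpha,\beta$ and functions $\ell,\ell':\mathbb{Z}_k\to\mathbb{Z}_{>0}$ satisfying
\begin{equation}\label{standing}
\ell(\mathbb{Z}_k)\le\alpha\le\beta\le\ell'(\mathbb{Z}_k)\quad\text{and}\quad\ell(i)\le\ell'(i)\le|V|\ \text{ for every } i\in\mathbb{Z}_k.
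\end{equation}
Then $\mathcal{G}$ has an $h$-regular $(\ell,\ell')$-bordered $(\alpha,\beta)$-limited packing of $k$ rooted hyperforests if and only if
\begin{alignat}{2}
h|V|&\ge\alpha,\label{c0}\\
\beta-\ell(\mathbb{Z}_k)+\ell_{|\mathcal{P}|}(\mathbb{Z}_k)+e_{\mathcal{E}}(\mathcal{P})&\ge h|\mathcal{P}|\qquad&&\text{for every partition }\mathcal{P}\text{ of }V,\label{c1}\\
\ell'_{|\mathcal{P}|}(\mathbb{Z}_k)+e_{\mathcal{E}}(\mathcal{P})&\ge h|\mathcal{P}|\qquad&&\text{for every partition }\mathcal{P}\text{ of }V.\label{c2}
\end{alignat}
\end{thm}

The case $h=k=\alpha=\beta$ and $\ell=\ell'=1$ is the hypertree packing theorem of \cite{fkk}, which for graphs is the theorem of Nash-Williams \cite{NW} and Tutte \cite{Tu}.

\section{New results}\label{new}

Our contribution is a derivation of Theorem~\ref{main} from three lemmas, none of which depends on the other two. The first one fixes the numbers of roots.

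\begin{Lemma}\label{numbers}
In the setting of Theorem~\ref{main}, suppose that \eqref{c0}--\eqref{c2} hold. Then there exists $m:\mathbb{Z}_k\to\mathbb{Z}_{>0}$ such that $\ell\le m\le\ell'$, $m(\mathbb{Z}_k)=\min\{\beta,h|V|\}$ and
\begin{equation}\label{cm}
m_{|\mathcal{P}|}(\mathbb{Z}_k)+e_{\mathcal{E}}(\mathcal{P})\ge h|\mathcal{P}|\qquad\text{for every partition }\mathcal{P}\text{ of }V.
\end{equation}
\end{Lemma}

The same reduction is made for graphs in \cite{HMS}, by a different argument. In Subsection~\ref{pnumbers} we simply minimize $\sum_i m(i)^2$. This is a standard way of selecting a most even integer vector, see Frank and Murota \cite{FM}.
\medskip

The second lemma provides the spanning forests.

\begin{Lemma}\label{spanning}
Let $\mathcal{G}=(V,\mathcal{E})$ be a hypergraph and $1\le h\le k$. Let $m:\mathbb{Z}_k\to\{1,\dots,|V|\}$ satisfy $m(\mathbb{Z}_k)\le h|V|$ and \eqref{cm}. Then some graph trimmed from $\mathcal{G}$ has a packing of spanning forests $F_1,\dots,F_h$ such that $c(F_j)\ge m(j)$ for every $j\in\mathbb{Z}_h$ and $\sum_{j=1}^h c(F_j)=m(\mathbb{Z}_k)$.
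\end{Lemma}

It is deduced from Theorem~\ref{rado} in Subsection~\ref{pspanning}. Truncated graphic matroids are also used in \cite{HMS}, and representing hyperedges by independent edges is the idea behind the hypergraphic matroid of Lorea \cite{Lo}, see also \cite{fkk}.
\medskip

The third lemma is the main new step. We need it only when $R$ is empty, but allowing an arbitrary forest $R$ is what makes the induction work.

\begin{Lemma}\label{rearrange}
Let $0\le h\le k$ and let $m(1)\ge\dots\ge m(k)$ be positive integers. Let $F_1,\dots,F_h,R$ be a packing of forests in a graph such that each $F_j$ is spanning, $c(F_j)\ge m(j)$ for every $j\in\mathbb{Z}_h$, and
\begin{equation}\label{total}
c(R)+\sum_{j=1}^h c(F_j)=m(\mathbb{Z}_k).
\end{equation}
Then the packing has a rearrangement into $k$ forests with $m(1),\dots,m(k)$ components.
\end{Lemma}

Its proof, in Subsection~\ref{prearrange}, moves single edges and whole components between forests. Both operations occur in the proof of Theorem 14 of \cite{HMS}, which is credited there to Hoppenot \cite{hopp}. Here they are applied only to the pair $F_1,R$.

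\section{Proofs}\label{proofs}

We establish the three lemmas in order and then deduce Theorem~\ref{main}.

\subsection{Proof of Lemma \ref{numbers}}\label{pnumbers}

\begin{proof}
By \eqref{standing} and \eqref{c0}, we have $\ell(\mathbb{Z}_k)\le\min\{\beta,h|V|\}\le\ell'(\mathbb{Z}_k)$. So there are integer-valued functions $m$ with $\ell\le m\le\ell'$ and $m(\mathbb{Z}_k)=\min\{\beta,h|V|\}$. Let $\bm{m}$ be one that minimizes $\sum_i m(i)^2$. Let $\mathcal{P}$ be a partition of $V$ and $\bm{p}=|\mathcal{P}|$.

Since $m(i)$ and $p$ are at most $|V|$, we have $m_p(i)\ge m(i)p/|V|$. This gives \eqref{cm} if $m(\mathbb{Z}_k)=h|V|$, so assume that $m(\mathbb{Z}_k)=\beta$.

There are no indices $i,j$ with $m(i)<\min\{\ell'(i),p\}$ and $m(j)>\max\{\ell(j),p\}$. Otherwise $m(j)\ge m(i)+2$, and moving one unit from $m(j)$ to $m(i)$ would respect the bounds and decrease the sum of squares. Hence one of the following holds.
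\begin{itemize}
\item For every $i$, $m(i)\ge\min\{\ell'(i),p\}$. Then $m_p=\ell'_p$, and \eqref{cm} follows from \eqref{c2}.
\item For every $j$, $m(j)=\ell(j)$ or $m(j)\le p$. Then $m_p=m-\ell+\ell_p$, and \eqref{cm} follows from \eqref{c1}.\qedhere
\end{itemize}
\end{proof}

\subsection{Proof of Lemma \ref{spanning}}\label{pspanning}

\begin{proof}
Take $h$ copies $\bm{K_1},\dots,\bm{K_h}$ of the complete graph on $V$, with disjoint edge sets. Truncate the graphic matroid of $K_j$ at $|V|-m(j)$, and let $\bm{r}$ be the rank function of the direct sum of these $h$ matroids. For $X\in\mathcal{E}$, let $\bm{A_X}$ consist of the edges of $K_1,\dots,K_h$ with both ends in $X$. Put $\bm{t}=h|V|-m(\mathbb{Z}_k)\ge0$.

To check \eqref{radocond}, let $\mathcal{F}\subseteq\mathcal{E}$, let $\mathcal{P}$ be the partition of $V$ into the components of the graph $(V,A(\mathcal{F}))$, and let $p=|\mathcal{P}|$. No member of $\mathcal{F}$ crosses $\mathcal{P}$, so $e_{\mathcal{E}}(\mathcal{P})\le|\mathcal{E}-\mathcal{F}|$. By $h\le k$, $m_p\le m$ and \eqref{cm}, we get
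\begin{align*}
r(A(\mathcal{F}))&=\sum_{j=1}^h\min\{|V|-p,\,|V|-m(j)\}=h(|V|-p)-\sum_{j=1}^h\bigl(m(j)-m_p(j)\bigr)\\
&\ge h(|V|-p)-m(\mathbb{Z}_k)+m_p(\mathbb{Z}_k)\ \ge\ t-e_{\mathcal{E}}(\mathcal{P})\ \ge\ t-|\mathcal{E}-\mathcal{F}|.
\end{align*}
Theorem~\ref{rado} thus yields an independent set of $t$ edges, obtained by trimming $t$ different hyperedges. By independence, its edges in $K_j$ form a spanning forest $\bm{F_j}$ with at most $|V|-m(j)$ edges, so $c(F_j)\ge m(j)$. Finally, $\sum_{j=1}^h c(F_j)=h|V|-t=m(\mathbb{Z}_k)$.
\end{proof}

\subsection{Proof of Lemma \ref{rearrange}}\label{prearrange}

\begin{proof}
We use induction on $k$. If $k=h$, in particular if $k=0$, then \eqref{total} forces $R$ to be empty and $c(F_j)=m(j)$ for all $j$, and we are done. So let $k>h$.
\medskip

\noindent\textbf{Case 1:} $c(R)\ge m(k)$. Take $m(k)$ components out of $R$ to form the $k$-th forest. Apply induction to $F_1,\dots,F_h$ and the rest of $R$, with the numbers $m(1),\dots,m(k-1)$.
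\medskip

\noindent\textbf{Case 2:} $c(R)<m(k)$. Then $h\ge1$ by \eqref{total}, and $c(R)<m(1)\le c(F_1)$. We rearrange $F_1$ and $R$ so that $c(F_1)=m(1)$. Let $\bm{R_0}$ denote the initial forest $R$.

As long as $c(F_1)>m(1)$ and some edge of $R$ joins two components of $F_1$, move such an edge from $R$ to $F_1$, leaving both vertex sets unchanged. Each move keeps $F_1$ a spanning forest, decreases $c(F_1)$ by one and increases $c(R)$ by one.

Suppose that this stops with $c(F_1)>m(1)$. Then every edge of $R_0$, whether moved or not, has both ends in the same component of $F_1$. So each component of $R_0$ has all its vertices in one component of $F_1$, and at most $c(R_0)<m(1)$ components of $F_1$ meet $V(R_0)=V(R)$. Keep $m(1)$ components in $F_1$, including all those that meet $V(R)$, and transfer the others, with their vertices, to $R$. They are vertex-disjoint from $R$, so $R$ remains a forest and every vertex is covered as often as before.

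In either event we now have $c(F_1)=m(1)$, and \eqref{total} still holds. Take $F_1$ as the first forest. Apply induction to $F_2,\dots,F_h$ and $R$, with the numbers $m(2),\dots,m(k)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{pmain}

\begin{proof}
For the \textbf{necessity}, trim the given packing to an $h$-regular packing of forests $F_1,\dots,F_k$ as in Subsection~\ref{defpack}, and let $m(i)=c(F_i)$. Then $\ell\le m\le\ell'$ and $\alpha\le m(\mathbb{Z}_k)\le\beta$. Since $m(\mathbb{Z}_k)\le\sum_i|V(F_i)|=h|V|$, we get \eqref{c0}.

Let $\mathcal{P}$ be a partition of $V$ with $p$ members, of which $p_i$ meet $V(F_i)$. Every member meets at least $h$ forests, so $\sum_i p_i\ge hp$. Identifying the vertices of $F_i$ that lie in the same member gives a graph with $p_i$ vertices and at most $\min\{m(i),p\}$ components. Hence at least $p_i-m_p(i)$ edges of $F_i$ cross $\mathcal{P}$, and so do the hyperedges they come from. Summing over $i$ gives \eqref{cm}. Now \eqref{c1} follows from $m_p\le m-\ell+\ell_p$ and $m(\mathbb{Z}_k)\le\beta$, and \eqref{c2} follows from $m_p\le\ell'_p$.
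\medskip

For the \textbf{sufficiency}, note that \eqref{c2} for $\mathcal{P}=\{V\}$ gives $k\ge h$. Take $m$ from Lemma~\ref{numbers}, and renumber the indices so that $m(1)\ge\dots\ge m(k)$. Lemma~\ref{spanning} provides spanning forests $F_1,\dots,F_h$ in a graph trimmed from $\mathcal{G}$, and they cover every vertex exactly $h$ times. Lemma~\ref{rearrange}, with $R$ empty, rearranges them into an $h$-regular packing of $k$ forests with $m(1),\dots,m(k)$ components. Choose a root in each component and replace each edge by the hyperedge it comes from. The result is an $h$-regular packing of $k$ rooted hyperforests in $\mathcal{G}$. It is $(\ell,\ell')$-bordered because $\ell\le m\le\ell'$, and $(\alpha,\beta)$-limited because $\alpha\le\min\{\beta,h|V|\}=m(\mathbb{Z}_k)\le\beta$.
\end{proof}

\end{document}
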